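\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\def\ZZ{\mathbf Z}
\def\RR{\mathbf R}
\def\oM{\overline{M}}
\def\cL{\mathcal L}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Oda}[1]{\mathrm{O}(#1)}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem*{thmA}{Theorem \ref{comparisonth}}
\newtheorem*{thmB}{Theorem \ref{functorialth}}
\newtheorem*{thmC}{Theorem \ref{towerth}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\title{Functorial Strong Factorization of Logarithmic Modifications}
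\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oda's conjecture predicts that two regular fans with the same support have a common iterated blow up. We prove that in each dimension it implies a more rigid statement: the blow ups can be chosen equivariantly, functorially, and away from the locus where the fans already agree. Together with the recent theorem of Tschinkel and Zhang, this gives functorial strong factorization over log regular schemes of rank at most three, in any dimension and characteristic. We also construct a single tower of blow ups through which all such modifications factor, and obtain strong factorization in arbitrary rank for local products of modifications of rank at most three. Oda's conjecture in dimension four and higher remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Strong factorization in log geometry}
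A log regular scheme, or a log regular morphism in the sense of \cite{MT}, is usually studied up to log modifications. Among these, only blow ups of regular schemes along regular strata have an effect on cohomology, cycles and derived categories that is given by simple formulas. One therefore wants to compare any two regular log modifications by such blow ups. A chain of blow ups and blow downs always exists, by the weak factorization theorem of Morelli and W{\l}odarczyk \cite{Mor,Wlo}; see \cite{AMR} for the toroidal case. The strong factorization problem asks to put all the blow ups first. Its toric form is due to Oda \cite{Oda}.

\begin{quote}
$\Oda n$: Any two finite regular fans with the same support in a lattice of rank $n$ have a common subdivision, obtained from each of them by star subdivisions at sums of the primitive generators of cones.
\end{quote}

Clearly $\Oda n$ implies $\Oda{n-1}$. Da Silva and Karu \cite{DSK} studied a conjectural algorithm for $\Oda 3$, and Adiprasito and Pak \cite{AP} proved the weighted analogue of $\Oda n$ for all $n$. Very recently, Tschinkel and Zhang proved $\Oda 3$ itself \cite[Theorem~2]{TZ}.

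For use in log geometry one needs more than $\Oda n$ asserts. The statement allows centers inside the open set where the birational map is already an isomorphism, while the conjecture as formulated in \cite[Conjecture~0.2.1]{AKMW} forbids them. It also provides no compatibility between the factorizations of different cones. Such compatibility is needed on a general log scheme, whose cones are glued along faces and carry monodromy. In the language of \cite{MT}, one wants a construction on the universal stacky fan rather than on a single fan. For weak factorization these refinements are known, see \cite{AKMW,AT}.

\subsection{Main results}
We show that all these refinements follow from $\Oda n$, in the same dimension and with no knowledge of how $\Oda n$ is proved. The combinatorial statement concerns \emph{$G$-pairs}: two regular fans, possibly infinite, preserved by a group $G$ with finitely many orbits, such that each cone of one is covered by finitely many cones of the other.

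\begin{thmA}
Assume $\Oda n$; for example, let $n=3$. Then the fans $\Delta_1,\Delta_2$ of any $G$-pair of dimension at most $n$ have a common iterated blow up, with $G$-invariant centers which contain no cone of $\Delta_1\cap\Delta_2$.
\end{thmA}

The main step is to make the two fans equal in a neighborhood of their common part without subdividing that part. This uses the theorem in lower dimension, applied to star fans. Once the common part can be left untouched, factorizations can be chosen one isomorphism class of cones at a time, and we obtain the following.

\begin{thmB}
Assume $\Oda n$; for example, let $n=3$. Let $X$ be a log regular scheme of rank at most $n$, and let $X_1,X_2$ be regular log modifications of $X$. Then there are sequences of blow ups along regular centers $Y\to X_1$ and $Y\to X_2$ with the same source, which are isomorphisms over the open set where $X_1\dashrightarrow X_2$ is an isomorphism. They are functorial for strict morphisms of log regular schemes.
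\end{thmB}

No field is assumed to exist, and only the rank of the log structure is bounded, not the dimension of $X$. Next we show that one tower serves for all modifications at once. In rank two this role is played by the repeated blow up of all nodes of the boundary.

\begin{thmC}
Assume $\Oda n$; for example, let $n=3$. There is a functorial tower of blow ups along regular centers $\dots\to X^2\to X^1\to X$, defined for regular and log regular $X$ of rank at most $n$, with the following property. For any regular log modification $X'$ of $X$ and all large $k$, the map $X^k\to X'$ is a morphism and a composition of blow ups along regular centers.
\end{thmC}

Finally, Theorem \ref{productth} gives unconditional strong factorizations in arbitrary rank. It applies, for instance, to any two small or any two crepant log resolutions of a scheme whose singularities are products of toric singularities of dimension at most three.

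We stress what is not proved. We do not establish $\Oda n$ for any $n\ge 4$, and in dimension three we use \cite{TZ} as an input. For $n\ge4$ the three theorems above say that the weakest and the strongest forms of the conjecture are equivalent.

Several ingredients have earlier sources. Adjusting the cones adjacent to a common face by adding generators of that face occurs, for planes in a three-dimensional fan, in \cite[\S5]{TZ}. Equivariance for finite groups acting on threefolds is announced in \cite[Remark~4]{TZ}. Arguments proceeding one cone at a time are used in \cite{AMR,AP}, and the use of barycentric subdivision to simplify a group action is taken from \cite{AW}.

\subsection{Conventions and notations}
Cones are rational, polyhedral and strictly convex in $N_\RR$, where $N$ is a lattice. Fans may be infinite, and the \emph{dimension} of a fan is the maximal dimension of its cones. In a subdivision of $\Delta$, each cone of $\Delta$ is required to be a union of finitely many cones. We write $\Delta|_\sigma$ for the set of cones of $\Delta$ contained in $\sigma$. The \emph{carrier} in $\Delta$ of a cone is the smallest cone of $\Delta$ containing it.

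The primitive generators of rays are called \emph{vertices}, and two distinct vertices are \emph{adjacent} if they lie in one cone. The sum of the vertices of a cone $\gamma$ is denoted $b_\gamma$. The cone spanned by $\kappa$ and $\gamma$ is denoted $\kappa+\gamma$, and similarly for a cone and a vertex.

Log schemes are noetherian and fs, with log structures in the \'etale topology unless we say otherwise. The \emph{rank} of $X$ is the maximal rank of the stalks of $\oM_X^{\rm gp}$.

\section{Fans and blow ups}

\subsection{Blow ups}

\subsubsection{Centers}
Let $\Delta$ be a regular fan. A \emph{center} is a set $Z$ of cones of dimension at least two such that each cone of $\Delta$ has at most one face in $Z$. The empty set is allowed. The \emph{blow up} along $Z$ is the simultaneous star subdivision at the vectors $b_\gamma$ for $\gamma\in Z$. Thus a maximal cone with a face $\gamma\in Z$ is replaced by the cones in which $b_\gamma$ is substituted for one vertex of $\gamma$. The result is regular, and its new vertices are pairwise non-adjacent. Geometrically, one blows up a disjoint union of orbit closures.

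A center \emph{avoids} a subfan $K$ if it contains no cone of $K$. In this case $K$ is also a subfan of the blow up, so it makes sense to say that a sequence of blow ups avoids $K$. All sequences are finite.

\subsubsection{Full subfans}
A subfan $R\subset\Delta$ is \emph{full} if it contains every cone of $\Delta$ whose vertices all lie in $R$. A blow up avoiding a full subfan leaves it full. Blow ups inside a full subfan have the following useful property.

\begin{lemma}\label{fulllem}
Let $R$ be a full subfan of a regular fan $\Delta$, and let $R'$ be obtained from $R$ by a sequence of blow ups. The same centers define a sequence of blow ups of $\Delta$. Its result consists of the cones $\kappa+\gamma'$, where $\kappa$ has no vertex in $R$, $\gamma'\in R'$, and $\gamma'\subset\gamma$ for some $\gamma\in R$ with $\kappa+\gamma\in\Delta$. In particular, it depends only on $R'$ and not on the sequence.
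\end{lemma}
\begin{proof}
Each cone of $\Delta$ is uniquely of the form $\kappa+\gamma$, with $\gamma\in R$ and $\kappa$ having no vertex in $R$. Its faces in $R$ are the faces of $\gamma$. Hence a center of $R$ is a center of $\Delta$, and the description holds for one blow up. It shows that the blow up of $R$ is again full, so we conclude by induction.
\end{proof}

\subsection{Barycentric subdivisions}

\subsubsection{The relative construction}
Let $K$ be a subfan of a regular fan $\Delta$ of dimension at most $n$. For $d=n,n-1,\dots,2$, blow up all $d$-dimensional cones of $\Delta$ which are not in $K$. Just before step $d$, each cone has the form $\gamma+b_{\delta_1}+\dots+b_{\delta_r}$ for a chain $\gamma\subsetneq\delta_1\subsetneq\dots\subsetneq\delta_r$ in $\Delta$. Here the $\delta_j$ are not in $K$ and have dimension greater than $d$, and either $\gamma\in K$ or $\dim\gamma\le d$. So each step is a blow up along a center avoiding $K$. The result $B_K(\Delta)$ consists of the cones
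\begin{equation}\label{chains}
\kappa+b_{\delta_1}+\dots+b_{\delta_r},\qquad \kappa\subsetneq\delta_1\subsetneq\dots\subsetneq\delta_r,\quad \kappa\in K,\quad \delta_j\in\Delta\setminus K.
\end{equation}
For $K=\{0\}$ this is the barycentric subdivision $B(\Delta)$.

\begin{lemma}\label{barlem}
Let a group $G$ act linearly on $N$, preserving $\Delta$ and $K$.
\begin{enumerate}[(i)]
\item $K$ is full in $B_K(\Delta)$, and two distinct vertices of $B_K(\Delta)$ outside $K$ which lie in one $G$-orbit are not adjacent.
\item Let $\gamma,\gamma'$ be faces of one cone in a subdivision of $B_K(\Delta)$, neither contained in $|K|$. Then one of their carriers in $\Delta$ contains the other.
\item If $g\in G$ and the points $x$ and $gx$ lie in one cone of $B(\Delta)$, then $gx=x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (i) is immediate from \eqref{chains}. A point of the cone \eqref{chains} outside $\kappa$ lies in the relative interior of one of the $\delta_j$, which gives (ii). For (iii), write $x=\sum a_db_{\delta_d}$ for a chain with $\dim\delta_d=d$. The coefficients $a_d$ are $G$-invariant functions of $x$, and they determine $x$ within a given cone.
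\end{proof}

\begin{lemma}\label{spreadlem}
Let $G$ preserve $\Delta$, let $\Gamma$ be a $G$-invariant regular subdivision of $\Sigma=B(\Delta)$, and let $\sigma\in\Sigma$. Any sequence of blow ups of $\Gamma|_\sigma$ is, after splitting its centers into single cones, the restriction of a sequence of blow ups of $\Gamma$ whose centers are the $G$-orbits of these cones.
\end{lemma}
\begin{proof}
Let $\gamma\in\Gamma|_\sigma$. By Lemma \ref{barlem}(iii), a cone of $\Sigma$ contains at most one translate of $\gamma$. So $G\gamma$ is a center, and $\gamma$ is its only element inside $\sigma$. Now use induction on the length of the sequence.
\end{proof}

\subsection{Pairs of fans}

\begin{definition}
Let a group $G$ act linearly on $N$. A \emph{$G$-pair} consists of regular fans $\Delta_1,\Delta_2$ in $N$, each preserved by $G$ with finitely many orbits of cones, such that each cone of either fan is covered by finitely many cones of the other. A \emph{factorization} of the pair consists of sequences of blow ups of $\Delta_1$ and $\Delta_2$, with $G$-invariant centers and the same result. It is \emph{relative} if both sequences avoid $\Delta_1\cap\Delta_2$.
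\end{definition}

Blowing up either fan along an invariant center produces a $G$-pair again. A pair for the trivial group is the same as two finite regular fans with equal supports.

\subsubsection{Star fans}\label{starsec}
For $\tau\in\Delta$, let $\st_\Delta(\tau)$ be the set of cones containing $\tau$. Their images $\delta/\tau$ in $N/(N\cap\RR\tau)$ form a regular fan $\Delta/\tau$. Each vertex $\bar u$ of $\Delta/\tau$ has a unique \emph{lift}: a vertex $u$ of $\Delta$ mapping to $\bar u$ with $\tau+u\in\Delta$. The set $\st_\Delta(\tau)$ is determined by $\Delta/\tau$ and the lifts.

Two kinds of star subdivisions will be used. Their effect is read off from the definition, by listing the new cones that contain $\tau$.
\begin{enumerate}[(a)]
\item Blowing up $\lambda\supset\tau$ with $\dim(\lambda/\tau)\ge2$ replaces $\Delta/\tau$ by its blow up at $\lambda/\tau$.
\item Let $u$ be a lift and let $\theta\neq0$ be a face of $\tau$. Blowing up $\theta+u$ replaces the lift $u$ by $u+b_\theta$. It changes neither $\Delta/\tau$ nor the other lifts.
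\end{enumerate}

\begin{lemma}\label{starlem}
Let $(\Delta_1,\Delta_2)$ be a $G$-pair, let $\tau\in\Delta_1\cap\Delta_2$, and let $H$ be the stabilizer of $\tau$. Then $(\Delta_1/\tau,\Delta_2/\tau)$ is an $H$-pair.
\end{lemma}
\begin{proof}
The group $G$ has finitely many orbits on the set of cones with a marked face, so $H$ has finitely many orbits on $\Delta_i/\tau$. Cover a cone $\delta\in\st_{\Delta_1}(\tau)$ by finitely many cones of $\Delta_2$. Those containing $\tau$ cover a neighborhood in $\delta$ of a point of the relative interior of $\tau$. Hence their images cover $\delta/\tau$. The same applies with the indices exchanged.
\end{proof}

\section{Comparison of absolute and relative factorization}

\subsection{Matching the stars}
Throughout this subsection we fix $n$ and assume:
\begin{equation}\label{indhyp}
\text{for any group, each pair of dimension less than $n$ has a relative factorization.}
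\end{equation}

\begin{proposition}\label{matchprop}
Let $(\Delta_1,\Delta_2)$ be a $G$-pair of dimension at most $n$, and let $K=\Delta_1\cap\Delta_2$. After $G$-invariant blow ups avoiding $K$, every nonzero cone of $K$ has the same star in the two fans.
\end{proposition}
\begin{proof}
We keep $K$ fixed and write $\Delta_i$ for the current fans. Replacing $\Delta_i$ by $B_K(\Delta_i)$, we may assume that $K$ is full in both. We treat the finitely many orbits of nonzero cones of $K$ in order of decreasing dimension.

Suppose that it is the turn of the orbit of $\tau$. Let $m=\dim\tau$, let $H$ be the stabilizer of $\tau$, and let $C\supset K$ be the intersection of the two fans at this moment. All centers used for $\tau$ will avoid $C$. The stars matched so far are contained in $C$, so they will not change, and $K$ will remain full.

A cone with more than $m$ vertices in $K$ has a face in $K$ of dimension greater than $m$, and hence belongs to $C$. Thus the following holds in both fans throughout the treatment of $\tau$:
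\begin{enumerate}
\item[$(*)$] A cone which is not in $C$ has at most $m$ vertices in $K$. In particular, it contains at most one $G$-translate of $\tau$.
\end{enumerate}

\emph{Step 1. The star fans.} By Lemma \ref{starlem} and \eqref{indhyp}, the $H$-pair $(\Delta_1/\tau,\Delta_2/\tau)$ has a relative factorization. It avoids the common subfan $C/\tau$. Continue both sequences by the barycentric subdivision relative to $C/\tau$, and call the result $S$.

We lift these sequences one step at a time. Given an $H$-invariant center $\bar Z$ of $\Delta_i/\tau$ avoiding $C/\tau$, let
$$Z=\{g\lambda\ :\ g\in G,\ \lambda\in\st_{\Delta_i}(\tau),\ \lambda/\tau\in\bar Z\}.$$
No element of $Z$ is in $C$. Suppose that a cone $\delta$ contains $\tau$ and has a face $g\lambda\in Z$. Then $\delta\notin C$, so $g\in H$ by $(*)$. Therefore $g\lambda$ contains $\tau$ and $g\lambda/\tau\in\bar Z$. As $\bar Z$ is a center, $\delta$ has only one face in $Z$.

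Any cone with a face in $Z$ contains a translate of $\tau$, so $Z$ is a center. By \S\ref{starsec}(a), blowing up $Z$ has the effect of blowing up $\bar Z$ in $\Delta_i/\tau$. We can thus achieve that
$$\Delta_1/\tau=\Delta_2/\tau=S.$$

\emph{Step 2. The lifts.} A vertex of $C/\tau$ has the same lift in both fans. Let $\bar u$ be any other vertex of $S$, and let $H'\subset H$ be its stabilizer. By Lemma \ref{barlem}(i), the vertices in $H\bar u$ are pairwise non-adjacent. We claim that in either fan one can perform the following moves, by invariant blow ups avoiding $C$ and without changing $S$ or the lifts of vertices outside $H\bar u$:
\begin{itemize}
\item first, add $b_\tau$ to the lift of $\bar u$;
\item then, any number of times, add $b_\theta$ to the lift of $\bar u$, where $\theta$ is the face spanned by an $H'$-orbit of vertices of $\tau$.
\end{itemize}

Let $\Delta^\circ$ be the fan in question, let $u^\circ$ be the lift of $\bar u$ in it, and put $\lambda=\tau+u^\circ$. Then $\lambda\notin C$. If two translates of $\lambda$ lie in one cone, they contain the same translate of $\tau$ by $(*)$. They are then equal, by the non-adjacency of $H\bar u$. So $G\lambda$ is a center. By $(*)$, the only translates of $\lambda$ which are faces of cones containing $\tau$ are the $H$-translates. Hence blowing up $G\lambda$ performs the first move, by \S\ref{starsec}(b).

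From now on the current lift $u$ of $\bar u$ has two properties, which we check inductively: it lies in the relative interior of $\lambda\in\Delta^\circ$, and it is a new vertex of the last blow up. The second property implies that its $G$-translates are pairwise non-adjacent, and that $u$ is not a vertex of $C$.

The stabilizer of $u$ in $G$ is $H'$. Indeed, $H'$ fixes $u$ by uniqueness of the lift. Conversely, an element fixing $u$ preserves $\lambda$. By $(*)$ the vertices of $\lambda$ in $K$ are exactly those of $\tau$, so this element preserves $\tau$, and then it fixes $\bar u$.

Now let $\theta$ be spanned by an $H'$-orbit. If $g(\theta+u)$ and $g'(\theta+u)$ lie in one cone, then $gu=g'u$. So $g^{-1}g'\in H'$, and the two cones coincide. Thus $G(\theta+u)$ is a center, and it avoids $C$. If a cone contains both $\tau$ and $gu$, then its carrier in $\Delta^\circ$ contains $\tau$ and $g\lambda$, so $g\in H$ by $(*)$. By \S\ref{starsec}(b), the only effect of this blow up on the star of $\tau$ is to replace $hu$ by $h(u+b_\theta)$ for $h\in H$. The new lift again has the two properties above, which proves the claim.

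Perform the first move in both fans, and let $u_1,u_2$ be the resulting lifts. The difference $u_1-u_2$ is an integral combination of the vertices of $\tau$, and it is fixed by $H'$. Therefore
$$u_1-u_2=\sum_\theta c_\theta b_\theta,\qquad c_\theta\in\ZZ,$$
with $\theta$ running over the faces spanned by the $H'$-orbits. If $c_\theta>0$, add $b_\theta$ to $u_2$ exactly $c_\theta$ times. If $c_\theta<0$, add it to $u_1$ exactly $-c_\theta$ times. The lifts of $\bar u$ now agree, and by equivariance so do the lifts of its $H$-translates.

There are finitely many $H$-orbits of vertices of $S$. After all of them are treated, the two stars of $\tau$ coincide, and hence so do the stars of its $G$-translates.
\end{proof}

\begin{corollary}\label{relcor}
Fix $G$ and its action on $N$. If every $G$-pair in $N$ of dimension at most $n$ has a factorization, then every such pair has a relative factorization.
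\end{corollary}
\begin{proof}
Let $K=\Delta_1\cap\Delta_2$. By Proposition \ref{matchprop}, we may assume after blow ups avoiding $K$ that each vertex of $K$ has the same star in both fans. Let $R_i\subset\Delta_i$ be the full subfan of cones having no vertex in $K$. Then
$$\Delta_1\setminus R_1=\Delta_2\setminus R_2.$$
The support of a fan is the disjoint union of the relative interiors of its cones, so $|R_1|=|R_2|$. A cone of $R_1$ is covered by finitely many cones of $\Delta_2$, and hence by those of their faces that lie in $R_2$. By symmetry, $(R_1,R_2)$ is a $G$-pair.

Choose a factorization of this pair, with result $R'$, and use its centers to blow up $\Delta_1$ and $\Delta_2$. These centers avoid $K$. Lemma \ref{fulllem} describes the two results as sets of cones $\kappa+\gamma'$. The cones with $\kappa=0$ form $R'$. The others are determined by $R'$ and by $\Delta_i\setminus R_i$. So the results are equal.
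\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{comparisonth}
Assume $\Oda n$. Then for any group $G$, each $G$-pair of dimension at most $n$ has a relative factorization. In particular, this holds unconditionally for $n=3$.
\end{theorem}
\begin{proof}
For $n\le1$ the two fans are equal. By induction we may assume \eqref{indhyp}. Applying Corollary \ref{relcor} to the trivial group and a lattice of rank at most $n$, we deduce from $\Oda n$ that
\begin{enumerate}
\item[$(**)$] any two regular subdivisions of a cone of dimension at most $n$ have a relative factorization.
\end{enumerate}
By Corollary \ref{relcor} again, it now suffices to find some factorization of a given $G$-pair $(\Delta_1,\Delta_2)$. Put $\Sigma=B(\Delta_1)$ and $\Sigma'=B(\Delta_2)$.

First we blow up $\Sigma'$ so that it subdivides $\Sigma$. A cone $\sigma'\in\Sigma'$ is covered by finitely many cones of $\Sigma$. So it has a regular subdivision $\Theta$, each cone of which lies in a cone of $\Sigma$. By $\Oda n$, the current subdivision of $\sigma'$ has an iterated blow up which refines $\Theta$. Extend this sequence equivariantly by Lemma \ref{spreadlem}. Doing so for one $\sigma'$ in each orbit, we reach an invariant subdivision $\Gamma_2$ of $\Sigma$. Set $\Gamma_1=\Sigma$.

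Suppose that $\Gamma_1\neq\Gamma_2$, and choose a minimal cone $\sigma\in\Sigma$ with $\Gamma_1|_\sigma\ne\Gamma_2|_\sigma$. The two restrictions agree on the boundary of $\sigma$. By $(**)$ they have a factorization whose centers consist of cones with carrier $\sigma$. Extend both sequences by Lemma \ref{spreadlem}. The new fans agree on all translates of $\sigma$.

A cone of $\Sigma$ is affected only if it contains a translate of $\sigma$, and on such a cone the fans were different before. So the number of orbits of cones of $\Sigma$ on which the fans differ has dropped. After finitely many repetitions $\Gamma_1=\Gamma_2$.
\end{proof}

\begin{example}
Let $G=\GL_2(\ZZ)$ act on the cone of positive semidefinite binary quadratic forms with rational kernel. Any two admissible decompositions of this cone have a common admissible refinement \cite{AMRT}, so two regular ones form a $G$-pair of dimension three. By Theorem \ref{comparisonth} they have a common invariant iterated blow up. These are the fans that define smooth toroidal compactifications of the moduli stack of principally polarized abelian surfaces.
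\end{example}

\subsection{Functoriality}

\subsubsection{Triples}
A \emph{triple} $T=(\sigma,\Delta_1,\Delta_2)$ consists of a cone spanning its lattice, not necessarily regular, and two regular subdivisions of it. Its automorphism group is finite, and each face of $\sigma$ carries an induced triple.

To compare factorizations of different triples, we index their steps by a fixed totally ordered set, requiring all but finitely many centers to be empty. The \emph{restriction} of a center to a face is the set of its elements contained in that face.

\begin{proposition}\label{tripleprop}
Assume $\Oda n$. One can assign a relative factorization to each triple of dimension at most $n$, so that the centers are compatible, step by step, with isomorphisms and with restriction to faces.
\end{proposition}
\begin{proof}
For a triple $T$ put $K=\Delta_1\cap\Delta_2$. We start both sequences with the steps which produce $B_K(\Delta_i)$. These are compatible with isomorphisms and restrictions. They are followed by steps indexed by pairs $(d,j)$ with $2\le d\le n$ and $j\ge1$, in lexicographic order.

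Assume that the steps with first index less than $d$ have been defined compatibly, and that after them the two fans of every triple of dimension less than $d$ agree. This is trivially so for $d=2$.

Choose a representative $T$ of each isomorphism class of triples of dimension $d$. Its two current fans form an $\Aut(T)$-pair, and they agree on the boundary of the cone. Choose a relative factorization by Theorem \ref{comparisonth}, and take its $j$-th centers as the centers of step $(d,j)$. By $\Aut(T)$-invariance, this defines centers for every triple isomorphic to $T$, independently of the isomorphism. Their elements are neither in $K$ nor in the boundary.

For an arbitrary triple, let $Z$ be the union of these centers over all $d$-dimensional faces of $\sigma$. We must check that $Z$ is a center. Suppose that $\gamma,\gamma'\in Z$ are faces of one cone. By Lemma \ref{barlem}(ii), one of their carriers in $\Delta_i$ contains the other. So the same is true of the smallest faces of $\sigma$ containing $\gamma$ and $\gamma'$. Both of these faces have dimension $d$, so they coincide. Then $\gamma$ and $\gamma'$ belong to the center chosen for this face and lie in one cone of its subdivision, whence $\gamma=\gamma'$.

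The new steps are compatible with isomorphisms and restrictions by construction. Only finitely many of them are nonempty for a given triple, and they are all empty in dimension less than $d$. After them the two fans of every triple of dimension $d$ agree, which completes the induction.
\end{proof}

\section{Log regular schemes}

\subsection{The factorization theorem}

\subsubsection{Recollections}\label{recollsec}
We recall some standard facts from \cite[\S\S9--10]{Kato} and \cite{Niz}. Let $X$ be log regular. To a geometric point $x$ one attaches the cone $\sigma_x=\Hom(\oM_{X,x},\RR_{\ge0})$, and the cones of generizations of $x$ are the faces of $\sigma_x$.

A \emph{log modification} $X'\to X$ is given by a family of subdivisions $\Delta_x$ of the cones $\sigma_x$, compatible with cospecialization maps. \'Etale locally it is the pullback of the corresponding toric morphism along a chart, and we allow $X'$ to be an algebraic space. It is log regular, and it is regular if and only if all $\Delta_x$ are regular.

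In the regular case the boundary of $X'$ is a normal crossings divisor. A compatible family of centers in the fans $\Delta_x$ defines a regular closed subspace, which is \'etale locally an intersection of boundary branches. The blow up along it is the log modification given by the blown up fans. These are the only blow ups used below.

If the log structure is Zariski, the cones $\sigma_x$ glue to a finite fan $F(X)$ in the sense of Kato, and log modifications correspond to its subdivisions. In this case each single cone of a regular subdivision, of dimension at least two, is a center.

\begin{theorem}\label{functorialth}
Assume $\Oda n$; for example, let $n=3$. To each log regular scheme $X$ of rank at most $n$ with regular log modifications $X_1,X_2$ one can assign sequences of blow ups along regular centers $Y\to X_1$ and $Y\to X_2$, with the same source over $X$, so that:
\begin{enumerate}[(i)]
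\item the centers are disjoint from the open set $U$ on which $X_1\dashrightarrow X_2$ is an isomorphism;
\item for any strict morphism $X'\to X$ of log regular schemes, the sequences assigned to the pullbacks of $X_1,X_2$ are the pullbacks of the sequences, with empty blow ups omitted.
\end{enumerate}
\end{theorem}
\begin{proof}
Each geometric point $x$ defines a triple $T_x=(\sigma_x,\Delta_{1,x},\Delta_{2,x})$. Apply Proposition \ref{tripleprop} to all these triples. At each step we obtain a compatible family of centers, and hence a blow up along a regular center. Since $X$ is noetherian, only finitely many isomorphism classes of triples occur, so only finitely many steps are nonempty. The two sequences end with the same family of fans, hence with the same $Y$. A strict morphism induces isomorphisms of triples, which gives (ii).

For (i), let $y$ be a geometric point of $X_1$ over $x$. Its cone $\tau\in\Delta_{1,x}$ is spanned by the orders of vanishing along the boundary branches through $y$, viewed as linear functions on $\oM_{X,x}$. The boundaries of $X_1$ and $X_2$ are the preimages of the boundary of $X$. So if $y$ lies in $U$, the corresponding point of $X_2$ has the same cone, and $\tau\in\Delta_{1,x}\cap\Delta_{2,x}$. As the factorization of $T_x$ is relative, no face of $\tau$ ever belongs to a center. Thus no center passes through $y$.
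\end{proof}

\begin{remark}
A strict morphism is log regular exactly when it is regular, see \cite[\S5]{MT}. So (ii) covers all strict log regular morphisms, including localizations, smooth morphisms and automorphisms. By descent, the theorem extends to log regular algebraic stacks.
\end{remark}

\subsection{A universal tower}

\subsubsection{Symmetric subdivisions}
Let $\sigma_n=\RR_{\ge0}^n$, with its action of the symmetric group $S_n$. Any two embeddings of a regular cone as a face of $\sigma_n$ differ by an element of $S_n$. Hence an invariant regular subdivision $\Theta$ of $\sigma_n$ defines a regular log modification $\Theta(X)$ of every regular and log regular $X$ of rank at most $n$, compatibly with strict morphisms. Invariant blow ups of $\Theta$ induce blow ups of $\Theta(X)$.

\begin{theorem}\label{towerth}
Assume $\Oda n$; for example, let $n=3$. There is a sequence $\Theta_0,\Theta_1,\dots$ of regular subdivisions of $\sigma_n$, starting with the trivial one and each obtained from the preceding one by $S_n$-invariant blow ups, with the following property. Let $X$ be regular and log regular of rank at most $n$, and let $X'$ be a regular log modification of $X$. Then for all large $k$ the scheme $X^k=\Theta_k(X)$ is obtained from $X'$ by blow ups along regular centers.
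\end{theorem}
\begin{proof}
Enumerate the invariant regular subdivisions of $\sigma_n$. By Theorem \ref{comparisonth}, we can choose $\Theta_k$ to be a common invariant iterated blow up of $\Theta_{k-1}$ and of the $k$-th subdivision on the list. It then suffices to blow up $X'$ to a modification of the form $\Theta(X)$.

Let $X^b$ be the modification defined by $B(\sigma_n)$. By Theorem \ref{functorialth}, after blowing up $X'$ we may assume that it is a log modification of $X^b$. Label each vertex $b_\delta$ of $B(\sigma_n)$ by $\dim\delta$. The boundary branches of $X^b$ through any point then have distinct labels, so the log structure of $X^b$ is Zariski. The labels identify each cone of $F(X^b)$ with a face of the cone $\omega$ spanned by $e_1,e_1+e_2,\dots,e_1+\dots+e_n$. We call this face the \emph{type} of the cone.

Add to $F(X^b)$ a disjoint copy of $\omega$, with the trivial subdivision, so that all types occur. We now make the subdivisions of all cones of a given type $\varphi$ equal, by induction on $\dim\varphi$. There are finitely many such cones, and by induction they carry subdivisions of $\varphi$ which agree on the boundary. Applying Theorem \ref{comparisonth} repeatedly, we find a common iterated blow up of all these subdivisions, with no center meeting the set of boundary cones. Perform the corresponding sequence in each cone of type $\varphi$. This affects only that cone and the cones containing it, so the types treated earlier are unchanged.

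At the end, the subdivision of each cone is induced by one regular subdivision of $\omega$. By Lemma \ref{barlem}(iii), the $S_n$-translates of the latter glue to an invariant subdivision $\Theta$ of $\sigma_n$. The resulting blow up of $X'$ is $\Theta(X)$.
\end{proof}

\subsection{Strong factorization in higher rank}
The product of triples is formed by taking the products of the cones and of the fans. We call a triple \emph{split} if it is a product of triples, each of which either has dimension at most three or satisfies $\Delta_1=\Delta_2$. The results of this subsection are unconditional.

\begin{theorem}\label{productth}
Let $X$ be a log regular scheme of arbitrary rank with a Zariski log structure. Let $X_1,X_2$ be regular log modifications such that all triples $T_x$ are split. Then $X_1$ and $X_2$ have a common iterated blow up along regular centers, disjoint from the open set on which $X_1\dashrightarrow X_2$ is an isomorphism.
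\end{theorem}
\begin{proof}
We use induction on the number of cones of $F(X)$ on which the two subdivisions differ. Let $\sigma$ be a minimal such cone. Its triple is not a product of two triples of positive dimension, because the subdivisions agree on all proper faces. Being split, it has dimension at most three. By Theorem \ref{comparisonth} it has a relative factorization, whose centers consist of cones with carrier $\sigma$. Perform these blow ups on the two subdivisions of $F(X)$, one cone at a time. They now agree on $\sigma$, and only cones containing $\sigma$ have been affected. So the number of cones on which they differ has dropped.

It remains to see that the triples are still split. Let $\widetilde\sigma=\prod\sigma_j$ be a splitting of the triple of a cone containing $\sigma$. The triple on $\sigma$ is the product of the triples on the faces $\sigma\cap\sigma_j$, so $\sigma$ lies in a single factor $\sigma_j$. The subdivisions of this factor were different, hence $\dim\sigma_j\le3$. Our blow ups change this factor only, and preserve the product decomposition.

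No cone common to the two original subdivisions is ever blown up. The claim about the centers follows as in Theorem \ref{functorialth}(i).
\end{proof}

Call a regular log modification \emph{small} if it adds no vertices to the cones $\sigma_x$. Call it \emph{crepant} if for each $x$ there is a linear function equal to $1$ on all vertices of $\Delta_x$.

\begin{corollary}
Let $X$ be a log regular scheme with a Zariski log structure, such that each $\oM_{X,x}$ is a direct sum of monoids of rank at most three. Then any two small, and any two crepant, regular log modifications of $X$ admit a strong factorization as in Theorem \ref{productth}.
\end{corollary}
\begin{proof}
Write $\sigma_x=\prod\sigma_j$ with $\dim\sigma_j\le3$. We claim that each vertex $v$ of $\Delta_x$ lies in one factor. This is clear in the small case. In the crepant case, the linear function $h$ takes positive integral values on the nonzero lattice points of $\sigma_x$, because $\Delta_x$ is regular. Since $h(v)=1$, only one component of $v$ is nonzero.

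Thus each maximal cone of $\Delta_x$ is a product of cones $\tau_j\in\Delta_x|_{\sigma_j}$. So $\Delta_x$ is a subfan of $\prod\Delta_x|_{\sigma_j}$ with the same support, and therefore equals it. This applies to both modifications, so all triples are split and Theorem \ref{productth} applies.
\end{proof}

\end{document}
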